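\documentclass[leqno,12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title{\uppercase{Monomial charts and the fan of the toric Hilbert scheme}}
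\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a subtorus of the big torus of an affine toric variety, which need not be normal. By a theorem of
Chuvashova, the fan of the main component of the toric Hilbert scheme is the coarsest common refinement of the
normal fans of the integral fibers of the weight map, and one further refinement gives the fan of the universal
family over it. We give a short proof of this theorem. Every choice of one monomial in each $T$-degree defines an
affine open chart, on which both varieties are spectra of explicit monoid algebras. The two fans are obtained by
dualizing these monoids.
\end{abstract}

\section{Introduction}

The toric Hilbert scheme classifies the homogeneous ideals of a multigraded algebra whose quotient has dimension
one in each degree occurring in the algebra. It was introduced by Peeva and Stillman \cite{PS} for positively
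graded polynomial rings, and was constructed for arbitrary gradings by Haiman and Sturmfels \cite{HS}.

Our setting is that of \cite{C}. An affine toric variety $\X$ with torus $\T$ is graded by the characters of a
subtorus $T\subset\T$. The closures of the cosets of $T$ form one $\T$-orbit in the toric Hilbert scheme $H$, and
the closure $H_0$ of this orbit is called the main component. Chuvashova \cite[Theorem 4.5]{C} determined the fans
of $H_0$ and of the universal family $\W_0$ over it. We give a simpler proof of her result (Theorem \ref{main}),
with no assumption on the normality of $\X$, the positivity of the grading, or the characteristic.

The proof in \cite{C} has three stages. First, $H_0$ is shown to be toric by embedding $H$ in a product of
$\X/\!/T$ and projective spaces; this rests on the valuative criterion of properness and on the finiteness results
of \cite[Section 3]{HS}. Next, $\W_0$ is shown to be irreducible by computing the dimensions of the components of
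all fibers. Finally, the flat limits of the general orbit closure under one-parameter subgroups are calculated and
compared.

Earlier, Stillman, Sturmfels and Thomas \cite[Theorem 4.1]{SST} had identified the fan of $H_0$ with a Gr\"obner
fan in the case of a positively graded polynomial ring. They describe $H_0$ near the monomial initial ideals of the
toric ideal, by means of Gr\"obner bases and the local equations of \cite{PS2}. Similar Gr\"obner methods give
monoid charts on Hilbert schemes of abelian group orbits \cite{CMT}, following Nakamura \cite{N}, and on F-blowups
of toric varieties \cite{Y}. These are the closest precedents of Proposition \ref{charts} below.

Our observation is that one should index the charts by \emph{all} choices of one monomial in each degree, with no
compatibility between the degrees. These charts cover $H$ by definition, and each contains the general orbit
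closure. So there is no need to degenerate a point to a monomial ideal, or to decide which monomial ideals lie on
$H_0$. The one thing to check is that a chart, being given by infinitely many open conditions, is open; this takes a
few lines (Lemma \ref{open}). A single monomial substitution then computes both $H_0$ and $\W_0$ on the chart.
Since the monomials are chosen independently, the common refinement appears at once. The three stages above are
not needed, and neither is Gr\"obner theory. Besides the existence of $H$, which is needed to state the theorem, we
use only Gordan's lemma and the rule that reads a fan from affine charts.

Two of the ingredients are borrowed. Charts defined by prescribing a basis of the quotient are standard; see
\cite[Section 2]{HS}. The decomposition in the proof of Lemma \ref{open} is Graver's \cite{Gr}, and Graver bases are
a familiar tool for toric Hilbert schemes; see \cite[Chapter 10]{St}, \cite{PS} and \cite[Section 5]{HS}.

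\section{Terminology and notation}

Schemes are defined over an algebraically closed field $k$, and varieties are integral, separated and of finite
type. The character lattice of a torus $\T$ is $\Chi(\T)$, and $\Lambda(\T)$ is the dual lattice. We write $t^\nu$
for the character $\nu$ regarded as a function on $\T$. For a submonoid $Q\subset\Chi(\T)$, the span of the $t^\nu$,
$\nu\in Q$, is the subalgebra $k[Q]\subset k[\T]$. For any subset $Q\subset\Chi(\T)$ put
$$Q^\vee:=\{\lambda\in\Lambda(\T)_\R\ ;\ \la\lambda,\nu\ra\geq 0 \mbox{ for all } \nu\in Q\}.$$

We use \emph{Gordan's lemma} in the following form: for a homomorphism from a finitely generated commutative monoid
to a lattice, the preimage of $0$ is finitely generated. On writing the monoid as an image of $\N^n$, this reduces
to the usual statement about the lattice points of a rational polyhedral cone \cite[Proposition 1.2.17]{CLS}.

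A \emph{toric variety} under $\T$ is a variety $Z$, possibly non-normal, with a $\T$-action, an equivariant open
embedding of $\T$, and a covering by invariant affine open sets. Its fan $\C_Z$ is the fan of its normalization.
Each set of the covering is $\Sp k[Q]$ for a finitely generated monoid $Q$ generating $\Chi(\T)$, and its
normalization is the affine toric variety of the cone $Q^\vee$ \cite[Proposition 1.3.8]{CLS}. Thus
\begin{equation}\label{rule}
\C_Z \mbox{ consists of the faces of the cones } Q^\vee.
\end{equation}
For a toric variety under a quotient $\T/T$ we have $Q\subset\Chi(\T/T)\subset\Chi(\T)$, and we still take $Q^\vee$
in $\Lambda(\T)_\R$. All the cones then contain $\Lambda(T)_\R$.

The \emph{normal cone} of a nonempty face $F$ of a polyhedron $P\subset\Chi(\T)_\R$ consists of those $\lambda$
that attain their minimum over $P$ at every point of $F$. These cones form the \emph{normal fan} $N(P)$. A fan
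\emph{refines} another one if each of its cones lies in a cone of the other. The \emph{coarsest common refinement}
of a family of fans is a common refinement that is refined by every common refinement. It is unique, because two
fans that refine each other have the same maximal cones.

\section{Definitions and affine charts on toric Hilbert schemes}

Let $\X=\Sp k[\Omega]$, where $\Omega$ is a finitely generated monoid that generates $\Chi(\T)$. Let $T\subset\T$
be a subtorus and $\pi:\Chi(\T)\to\Chi(T)$ the restriction of characters, so that $\ker\pi=\Chi(\T/T)$. Put
$$\Sigma:=\pi(\Omega),\qquad \Omega_\chi:=\pi^{-1}(\chi)\cap\Omega \quad (\chi\in\Sigma).$$
The algebra $S:=k[\Omega]$ is $\Sigma$-graded, and $S_\chi$ has the basis $t^\nu$, $\nu\in\Omega_\chi$.

Consider the functor that takes a $k$-algebra $R$ to the set of homogeneous ideals $I\subset R\otimes_k S$ such
that $(R\otimes_k S_\chi)/I_\chi$ is locally free of rank one for every $\chi\in\Sigma$. It is represented by a
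quasiprojective scheme $H$, the \emph{toric Hilbert scheme} (\cite[Theorem 1.1]{HS} for polynomial rings, and
\cite[Lemma 1.6]{AB} for their quotients). Let $\W\subset H\times\X$ be the universal family. The torus $\T$ acts on
$H$ by translating subschemes of $\X$, and it acts diagonally on $\W$.

The closure $X$ of $T$ in $\X$ has coordinate ring $k[\Sigma]$, so it is a point of $H$. Let
$H_0:=\overline{\T\cdot X}\subset H$ and let $\W_0\subset\W$ be the preimage of $H_0$, both with the reduced
structure. The orbit maps
$$\alpha:\T\to H_0,\quad z\mapsto zX,\qquad\qquad \beta:\T\to\W_0,\quad z\mapsto(zX,z),$$
will provide the open tori.

For a point $y\in H$, let $A_y$ be the coordinate ring of the fiber of $\W$ over $y$. Each $(A_y)_\chi$,
$\chi\in\Sigma$, is a line over the residue field of $y$, spanned by the images of the $t^\nu$,
$\nu\in\Omega_\chi$. For $\nu\in\Omega$ put
$$D_\nu:=\{y\in H\ ;\ t^\nu\neq 0 \mbox{ in } A_y\}.$$
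This set is $\T$-invariant. It is open, being the locus where a section of a line bundle does not vanish.

\begin{definition}
A \emph{section} is any map of sets $b:\Sigma\to\Omega$ with $b(\chi)\in\Omega_\chi$ for all $\chi$. We attach to it
the subset
$$U_b:=\bigcap_{\chi\in\Sigma}D_{b(\chi)}\subset H$$
and the monoid $Q_b\subset\Chi(\T/T)$ generated by the differences $\nu-b(\pi\nu)$, $\nu\in\Omega$.
\end{definition}

The sets $U_b$ cover $H$, since in $A_y$ some monomial of each degree is nonzero.

\begin{lemma}\label{open}
Each $U_b$ is open, and only finitely many of these sets are distinct.
\end{lemma}

\begin{proof}
By Gordan's lemma, the monoid
$$\Gamma:=\{(\mu,\nu)\in\Omega\times\Omega\ ;\ \pi\mu=\pi\nu\}$$
has finitely many generators $(\mu_1,\nu_1),\ldots,(\mu_m,\nu_m)$. Let $J_b$ be the set of those $i$ for which
$t^{\mu_i}$ divides some $t^{b(\chi)}$ in $S$. It suffices to show that
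$$U_b=\bigcap_{i\in J_b}D_{\mu_i}.$$
The inclusion $\subset$ holds because a divisor of a nonzero element is nonzero. Conversely, let $y$ lie in the
right-hand side, and let $\nu\in\Omega_\chi$. Write
\begin{equation}\label{graver}
(b(\chi),\nu)=\sum_i n_i(\mu_i,\nu_i),\qquad n_i\in\N.
\end{equation}
If $n_i>0$, then $i\in J_b$. So $t^{\mu_i}$ spans its graded piece of $A_y$, and $t^{\nu_i}$ is a scalar multiple of
$t^{\mu_i}$ in $A_y$. Multiplying these relations, we find that $t^\nu$ is a scalar multiple of $t^{b(\chi)}$. As
$\nu$ was arbitrary, $t^{b(\chi)}$ spans the line $(A_y)_\chi$. Hence $y\in U_b$.
\end{proof}

\begin{lemma}\label{affine}
The open subscheme $U_b$ is affine. Its coordinate ring is generated by functions $c_\nu$, $\nu\in\Omega$, such
that the ideal of $\W$ over $U_b$ is the $k[U_b]$-span of the elements
\begin{equation}\label{rel}
t^\nu-c_\nu\,t^{b(\pi\nu)},\qquad \nu\in\Omega.
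\end{equation}
\end{lemma}

\begin{proof}
An $R$-point of $U_b$ is a homogeneous ideal $I\subset R\otimes_k S$ whose quotient is a free $R$-module with basis
$t^{b(\chi)}$, $\chi\in\Sigma$. The homogeneous $R$-submodules with such a quotient correspond bijectively, by
taking the span of \eqref{rel}, to the families $c_\nu\in R$ with all $c_{b(\chi)}=1$. Multiplying \eqref{rel} by
$t^\mu$ shows that this span is an ideal exactly when
$$c_{\mu+\nu}=c_\nu\,c_{\mu+b(\pi\nu)}\qquad\mbox{for all }\mu,\nu\in\Omega.$$
By Yoneda's lemma, $U_b$ is the spectrum of the algebra with generators $c_\nu$ and these relations.
\end{proof}

\begin{proposition}\label{charts}
$(1)$ The map $\alpha$ makes $H_0$ a toric variety under $\T/T$. It is covered by the invariant affine open sets
$$H_0\cap U_b=\Sp k[Q_b].$$

$(2)$ The map $\beta$ makes $\W_0$ a toric variety under $\T$. The preimage of $H_0\cap U_b$ in $\W_0$ is
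$\Sp k[Q_b+\Omega]$.
\end{proposition}

\begin{proof}
(1) Let $z\in\T$. No monomial vanishes on the coset $zT$, and a character trivial on $T$ is constant on this coset.
Hence $zX\in U_b$, and
$$\alpha^*(c_\nu)=t^{\nu-b(\pi\nu)}.$$
The ideal of the orbit closure $H_0\cap U_b$ is the kernel of $\alpha^*:k[U_b]\to k[\T]$. So its coordinate ring is
the image of $\alpha^*$, which is $k[Q_b]$ by Lemma \ref{affine}. In particular, $Q_b$ is finitely generated. Every
element of $\ker\pi$ is a difference of two elements of some $\Omega_\chi$, and thus of two elements of $Q_b$.
Therefore $\alpha$ induces an open embedding of $\T/T$ in $\Sp k[Q_b]$.

(2) Let $B$ be the coordinate ring of the scheme-theoretic preimage of $H_0\cap U_b$ in $\W$. It is a quotient of
$k[Q_b]\otimes_k S$, and is free over $k[Q_b]$ on the $t^{b(\chi)}$. So the elements $t^q\otimes t^{b(\chi)}$, where
$q\in Q_b$ and $\chi\in\Sigma$, form a $k$-basis of $B$. The homomorphism $\beta^*:B\to k[\T]$ is given by
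$t^q\otimes t^\nu\mapsto t^{q+\nu}$, so its image is $k[Q_b+\Omega]$. It takes our basis to the characters
$t^{q+b(\chi)}$, which are pairwise distinct because $\pi(q+b(\chi))=\chi$. Hence $B\simeq k[Q_b+\Omega]$. This ring
is reduced, so $\Sp B$ is an open subscheme of $\W_0$. Since $\Omega$ generates $\Chi(\T)$, the map $\beta$ embeds
$\T$ as a dense open subset in each of these charts.
\end{proof}

\section{Fans of the main component and of its universal family}

For $\chi\in\Sigma$ consider the integral fiber
$$P_\chi:=\conv(\Omega_\chi)\subset\Chi(\T)_\R.$$
It is a polyhedron. Indeed, Gordan's lemma applied to the monoid $\{(\nu,n)\in\Omega\times\N\ ;\ \pi\nu=n\chi\}$
shows that $\Omega_0$ is finitely generated and that $\Omega_\chi$ is a finite union of translates of $\Omega_0$.
Put $\C_\chi:=N(P_\chi)$.

\begin{theorem}[{Chuvashova \cite[Theorem 4.5]{C}}]\label{main}
$(1)$ The coarsest common refinement of the fans $\C_\chi$, $\chi\in\Sigma$, is the fan $\C_{H_0}$ of the toric
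$\T/T$-variety $H_0$.

$(2)$ The coarsest common refinement of $\C_{H_0}$ and $N(\cone(\Omega))$ is the fan $\C_{\W_0}$ of the toric
$\T$-variety $\W_0$.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{charts} and \eqref{rule}, the fan $\C_{H_0}$ consists of the faces of the cones
$$Q_b^\vee=\bigcap_{\chi\in\Sigma}(\Omega_\chi-b(\chi))^\vee.$$
For $\mu\in\Omega_\chi$, the cone $(\Omega_\chi-\mu)^\vee$ is the normal cone of the smallest face of $P_\chi$
containing $\mu$, so it belongs to $\C_\chi$. Every nonempty face of $P_\chi$ contains a point of $\Omega_\chi$, so
every cone of $\C_\chi$ lies in a cone of this form. The values $b(\chi)$ can be chosen independently. Consequently,
a subset of $\Lambda(\T)_\R$ lies in a cone of $\C_{H_0}$ if and only if, for every $\chi$, it lies in a cone of
$\C_\chi$. This proves (1).

(2) In the same way, $\C_{\W_0}$ consists of the faces of the cones
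$$(Q_b+\Omega)^\vee=Q_b^\vee\cap\Omega^\vee,$$
while $N(\cone(\Omega))$ consists of the faces of $\Omega^\vee$. So a subset lies in a cone of $\C_{\W_0}$ if and
only if it lies both in a cone of $\C_{H_0}$ and in a cone of $N(\cone(\Omega))$.
\end{proof}

The rest of this section is not needed for the theorem.

\begin{remark}
Proposition \ref{charts} describes $H_0$ and $\W_0$ themselves, whereas the fans determine only their
normalizations. Its proof also shows that the scheme-theoretic preimage of $H_0$ in $\W$ is reduced. Moreover,
$Q_b$ has the explicit finite set of generators $\nu_i-\mu_i$, $i\in J_b$. By \eqref{graver}, every element of
$Q_b$ is a sum of these. They lie in $Q_b$, since $b(\chi)=\mu_i+\rho$ with $\rho\in\Omega$ gives
$\nu_i-\mu_i=(\nu_i+\rho)-b(\chi)$.
\end{remark}

\begin{remark}
The charts also show that $H_0$ is an irreducible component of $H$, a fact obtained in \cite[Proposition 3.6]{C}
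from a tangent space computation. By Lemma \ref{open}, the set $\bigcap_bU_b=\bigcap_\nu D_\nu$ is open, and it
contains $\T\cdot X$. Let $y$ be a closed point of this set. For $(\mu,\nu)\in\Gamma$ we have
$t^\nu=\gamma(\mu,\nu)t^\mu$ in $A_y$, where $\gamma:\Gamma\to k^*$ is a homomorphism with $\gamma(\mu,\mu)=1$. If
$\nu-\mu=\nu'-\mu'$, then $(\mu,\nu)+(\mu',\mu')=(\mu',\nu')+(\mu,\mu)$. So $\gamma$ depends only on $\nu-\mu$, and it
defines a homomorphism $\ker\pi\to k^*$, that is, a point $zT$ of $\T/T$. The points $y$ and $zX$ have the same
coordinates $c_\nu$, so they coincide. Thus the orbit $\T\cdot X$ is open in $H$.
\end{remark}

\begin{example}
Let $\X=\A^3$, and let $T=\G$ give $x_1,x_2,x_3$ the degrees $1,1,2$, as in \cite[Example 5.3]{C}. At any point of
$H$, some $x_j$ with $j\in\{1,2\}$ spans degree one, and $x_j^2$ or $x_3$ spans degree two. Accordingly, either the
monomials $x_j^n$ or the monomials $x_3^n$ and $x_jx_3^n$ $(n\geq0)$ form a basis. So four sections suffice to cover
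$H$. For $j=1$ the two algebras $k[Q_b]$ are
$$k[x_2/x_1,\ x_3/x_1^2]\qquad\mbox{and}\qquad k[x_2/x_1,\ x_1^2/x_3],$$
and the case $j=2$ is symmetric. Hence $H_0$ is the Hirzebruch surface $\mathbb{F}_2$. The charts of $\W_0$ are
obtained by adjoining $x_1,x_2,x_3$ to these algebras.
\end{example}

\end{document}
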